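\documentclass[10pt,journal]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\DD}{\mathrm{DD}}
\newcommand{\oDD}{\overline{\mathrm{DD}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{Distinct Difference Configurations -- A Short Proof of the Upper Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of dots in a grid is a \emph{distinct difference configuration}
if no non-zero vector occurs twice as a difference of dots. Blackburn,
Etzion, Martin and Paterson bounded the number of dots in terms of the
diameter, for two grids and two distances on each, and deduced that
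there are only finitely many honeycomb arrays.

We derive all four of their bounds, with the same first and second
order terms, from one inequality: if the cells of $m$ dots with
distinct differences lie in a convex region of area $V$, then
$m^{2/3}\leq m^{1/3}+V^{1/3}$. The proof adds to the configuration the
grid points in a scaled copy of the region itself. It needs no
classification of anticodes, no estimates for the number of grid points
in spheres, and no rounding or bootstrapping.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} set of integers in which no non-zero difference is
repeated is known as a \emph{Golomb ruler}, or a \emph{Sidon set}.
Erd\H{o}s and Tur\'an~\cite{ET} proved that such a subset of
$\{1,\ldots,n\}$ has at most $\sqrt{n}+O(n^{1/4})$ elements.
Ruzsa~\cite{Ruzsa} recast their argument as a lower bound on $|A+B|$,
where $A$ is the ruler and $B$ is an auxiliary set; see~\cite{BFR} for
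an exposition. Longer arguments improve the coefficient of
$n^{1/4}$~\cite{BFR,COT,HZ}. In higher dimensions, Sidon sets in boxes
were bounded by Lindstr\"om~\cite{Lind} and by Cilleruelo~\cite{Cil}.

Prompted by key distribution in sensor networks, Blackburn, Etzion,
Martin and Paterson~\cite{BEMP} replaced the box by a bound $r$ on the
distance between dots. Their main result is that a planar configuration
of $m$ dots with distinct differences satisfies
\begin{equation}
\label{eq:main}
m\leq c^{1/2}r+\tfrac32\,c^{1/3}r^{2/3}+O(r^{1/3}),
\end{equation}
where $c$ depends on the grid and the distance. They prove this in four
cases \cite[Theorems~9, 11, 15 and~18]{BEMP}. For Manhattan distance
they show that the leading term is best possible, and from the
hexagonal case they refute the conjecture of Golomb and
Taylor~\cite{GT} that there are arbitrarily large honeycomb arrays.

The shortest approach to~\eqref{eq:main} that we know from earlier work
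is to apply Ruzsa's inequality with $B$ a small box or sphere. The
double count in~\cite{BEMP} amounts to this. Most of the labour then
lies in estimating $|B|$ and $|A+B|$ and in handling the errors.
In~\cite{BEMP} this takes two classifications of maximal anticodes, the
Euclidean isodiametric theorem and six counting lemmas. An integer
radius is then chosen for each case, and a crude bound on $m$ is
improved twice by substitution.

This paper removes that labour by a different choice of $B$. If the
configuration lies in a convex region $P$, we take the grid points in a
translate of $\eps P$. Since $P+\eps P=(1+\eps)P$, both $|B|$ and
$|A+B|$ are bounded, with no error term, by multiples of the area $V$
of $P$. The parameter $\eps$ is real, and for a value depending on $m$
alone the resulting inequality reduces to
\begin{equation}
\label{eq:key}
m^{2/3}\leq m^{1/3}+V^{1/3}.
\end{equation}
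The distance plays no part until the end, when we bound $V$.

We have not seen this choice of $B$, or~\eqref{eq:key}, in earlier
work. The tools are classical, and we prove each one where it is used.
The count of equal sums is that of Erd\H{o}s--Tur\'an and Ruzsa, the
averaging over translates is Blichfeldt's~\cite{Bli}, and the bound on
$V$ is the isodiametric inequality. Thickening points to cells is
familiar in one dimension; see, for example,~\cite{COT}.

Section~\ref{sec:models} fixes notation, and Section~\ref{sec:area}
bounds the area of a convex set of given diameter. In
Section~\ref{sec:upper} we prove~\eqref{eq:key} and~\eqref{eq:main},
and apply them to honeycomb arrays. Section~\ref{sec:lower} recalls the
construction that matches the Manhattan bound.

\section{Grids, Cells, and Distances}
\label{sec:models}

\subsection{The grids and their norms}

Tile the plane by squares or by regular hexagons, with adjacent centres
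at Euclidean distance $1$ and one centre at the origin. The tiles are
the \emph{cells}, and their centres, the \emph{grid points}, form a
lattice. \emph{All areas are measured in units of one cell.}

Each distance we consider comes from a norm. On the square grid we use
the Euclidean norm and the Manhattan norm $|i|+|j|$. On the hexagonal
grid we use the Euclidean norm and the hexagonal norm
$\max\{|i|,|j|,|i-j|\}$, where $(i,j)$ are coordinates with respect to
two unit grid vectors at an angle of $120^\circ$. The hexagonal norm
counts the steps between adjacent cells needed to join two grid points.
A \emph{row} of the hexagonal grid is a line of grid points on which
one of $i$, $j$, $i-j$ is constant.

Let $c$ be the area of a ball of diameter $1$. On the square grid,
$c=1/2$ for the Manhattan norm and $c=\pi/4$ for the Euclidean norm. On
the hexagonal grid, $c=3/4$ for the hexagonal norm and
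$c=\pi/(2\sqrt3)$ for the Euclidean norm. In all four cases, every
point of a cell is within distance $1$ of its centre.

\subsection{Configurations}

\begin{definition}
A \emph{distinct difference configuration} (DDC) is a finite set $A$ of
grid points, called \emph{dots}, such that each non-zero vector equals
$a-a'$ for at most one pair $(a,a')\in A\times A$.
\end{definition}

In the notation of~\cite{BEMP}, a DDC with $m$ dots and diameter at
most $r$ is a $\oDD(m,r)$ or a $\DD(m,r)$ on the square grid, for the
Manhattan or Euclidean norm respectively. On the hexagonal grid it is a
$\oDD^*(m,r)$ or a $\DD^*(m,r)$, for the hexagonal or Euclidean norm
respectively.

\section{The Area of an Anticode}
\label{sec:area}

An \emph{anticode} is a set of bounded diameter. All we need to know
about anticodes is the following form of the isodiametric inequality.
The proof is the usual Steiner symmetrization argument, which in the
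plane takes a single step.

\begin{lemma}
\label{lem:area}
A compact convex set $P$ of diameter at most $s$ has area at most
$cs^2$.
\end{lemma}
\begin{IEEEproof}
Translate $P$ so that its projection on the vertical axis is $[-h,h]$.
Let $D$ be the ball of radius $s$ about the origin, so $P-P\subseteq
D$. Write $p(y)$ and $d(y)$ for the lengths of the horizontal chords of
$P$ and $D$ at height $y$. For $|y|\leq h$, the differences between
points of $P$ at height $y$ and points of $P$ at height $-y$ fill a
segment of length $p(y)+p(-y)$ at height $2y$. Hence
\[
p(y)+p(-y)\leq d(2y).
\]
Integrating over $[-h,h]$ gives
$2\operatorname{area}(P)\leq\frac12\operatorname{area}(D)=2cs^2$.
\end{IEEEproof}

\section{Upper Bounds from Convexity}
\label{sec:upper}

\subsection{Convex shapes}

\begin{theorem}
\label{thm:convex}
Let $A$ be a DDC with $m$ dots whose cells lie in a compact convex set
$P$ of area $V$. Then
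\[
m^{2/3}\leq m^{1/3}+V^{1/3}.
\]
\end{theorem}
\begin{IEEEproof}
We may assume that $m\geq2$. Let $\eps>0$. For $x$ uniformly
distributed in the cell of the origin, a grid point lies in $x+\eps P$
with probability equal to the area in which its cell meets $\eps P$.
These areas sum to $\eps^2V$. So we can fix $x$ such that the set $B$
of grid points in $x+\eps P$ has size $n\geq\eps^2V$.

We count the solutions of
\begin{equation}
\label{eq:sums}
a+b=a'+b',\qquad a,a'\in A,\quad b,b'\in B.
\end{equation}
By convexity, the cell of each sum $a+b$ lies in
$P+x+\eps P=x+(1+\eps)P$. So the $mn$ sums take at most $(1+\eps)^2V$
values, and by the Cauchy--Schwarz inequality there are at least
$(mn)^2/((1+\eps)^2V)$ solutions. On the other hand, $mn$ solutions
have $b=b'$, and each pair $b\neq b'$ gives at most one, since $A$ is a
DDC. So there are at most $n^2+mn$ solutions. Therefore
\begin{equation}
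\label{eq:eps}
\begin{split}
m^2&\leq(1+\eps)^2V\,(1+m/n)\\
&\leq(1+\eps)^2V+(1+1/\eps)^2m.
\end{split}
\end{equation}
Write $m=u^3$ and take $\eps=1/(u-1)$. Then~\eqref{eq:eps} reads
$u^6\leq u^2V/(u-1)^2+u^5$, which is $(u^2-u)^3\leq V$.
\end{IEEEproof}

\subsection{Configurations of bounded diameter}

We can now prove the main result of~\cite{BEMP}, in a form that is
explicit for every $r$.

\begin{theorem}
\label{thm:main}
If a $\oDD(m,r)$, $\oDD^*(m,r)$, $\DD(m,r)$ or $\DD^*(m,r)$ exists, and
$c$ is the corresponding constant, then
\begin{align*}
m&\leq\Bigl(\tfrac12+\sqrt{c^{1/3}(r+2)^{2/3}+\tfrac14}\,\Bigr)^3\\
&=c^{1/2}r+\tfrac32\,c^{1/3}r^{2/3}+O(r^{1/3}).
\end{align*}
\end{theorem}
\begin{IEEEproof}
The union of the cells of the dots has diameter at most $r+2$, and so
does its convex hull $P$. By Theorem~\ref{thm:convex} and
Lemma~\ref{lem:area},
\begin{equation}
\label{eq:diam}
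m^{2/3}-m^{1/3}\leq c^{1/3}(r+2)^{2/3}.
\end{equation}
Solving this quadratic inequality for $m^{1/3}$ gives the first line.
The expression being cubed is $c^{1/6}r^{1/3}+\frac12+O(r^{-1/3})$,
which gives the second.
\end{IEEEproof}

The four values of $c$ give the coefficients in
Table~\ref{tab:summary}. These are exactly the coefficients of
\cite[Theorems~9, 11, 15 and~18]{BEMP}.

\subsection{Honeycomb arrays}

A \emph{honeycomb array} is a DDC in the hexagonal grid whose $m$ dots
occupy, in each of the three directions, $m$ consecutive rows with one
dot in each. In particular it is a $\oDD^*(m,m-1)$. Thus we recover
\cite[Corollary~12]{BEMP}.

\begin{corollary}
\label{cor:honey}
Every honeycomb array has fewer than $11^3=1331$ dots.
\end{corollary}
\begin{IEEEproof}
Put $r=m-1$ and $c=3/4$ in~\eqref{eq:diam}, cube, and divide by $m^2$
to obtain
\[
(1-m^{-1/3})^3\leq\tfrac34(1+1/m)^2.
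\]
The left side increases with $m$ and the right side decreases. At
$m=1331$ the left side exceeds $0.7513$ and the right side is less than
$0.7512$.
\end{IEEEproof}

Numerical computations reported in~\cite{BEMP} give the slightly better
threshold $1289$, which is also the one used in~\cite{BPPS}. We can do
better by hand if we use the fact that no two dots share a row. Nothing
above depends on this refinement.

\begin{theorem}
\label{thm:honey}
Every honeycomb array has at most $1038$ dots.
\end{theorem}
\begin{IEEEproof}
Let $m\geq19$. Follow the proof of Theorem~\ref{thm:convex} with
$\eps=1/10$ and with $P$ the convex hull of the cells of the dots. As
$P$ has diameter at most $m+1$, we have $V\leq\frac34(m+1)^2$, and $B$
meets at most $k=(m+11)/10$ rows in each direction. By the
Cauchy--Schwarz inequality, each direction has at least $n^2/k-n$
ordered pairs of distinct points of $B$ in a common row. These pairs
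give no solution of~\eqref{eq:sums}, and no pair belongs to two
directions. So the number of solutions is at most
\[
mn+(n^2-n)-3(n^2/k-n)=(m+2)n+(1-3/k)n^2.
\]
In place of~\eqref{eq:eps} we obtain
\[
m^2\leq1.21\Bigl(100(m+2)+\tfrac34(m+1)^2\,\frac{m-19}{m+11}\Bigr).
\]
Since $(m+1)^2(m-19)<(m+11)(m^2-28m+271)$, it follows that
$0.0925\,m^2<95.59\,m+488$. This fails for $m\geq1039$.
\end{IEEEproof}

\section{A Matching Lower Bound}
\label{sec:lower}

For completeness we show that the Manhattan bound is asymptotically
tight. The construction is the LeeDD construction of~\cite{BEMP}. It
uses Bose's theorem~\cite{Bose} that, for every prime $q$, any $q^2-1$
consecutive integers contain a Golomb ruler with $q$ elements.

\begin{theorem}
The largest $m$ for which a $\oDD(m,r)$ exists is $r/\sqrt2+o(r)$.
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:main} gives the upper bound. Let $R=\lfloor
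r/2\rfloor$, let $S$ be the set of $2R^2+2R+1$ grid points with
$|i|+|j|\leq R$, and define $f(i,j)=Ri+(R+1)j$. The kernel of $f$ on
$\Z^2$ is generated by $(R+1,-R)$, which has Manhattan length $2R+1$.
So $f$ is injective on $S$. As $|f|\leq R^2+R$ on $S$, the image $f(S)$
consists of $2R^2+2R+1$ consecutive integers. It therefore contains a
Golomb ruler with $q$ elements, where $q$ is the largest prime not
exceeding $\sqrt2R$. Since $f$ is additive, the preimage of this ruler
in $S$ is a $\oDD(q,r)$. By the prime number theorem,
$q=r/\sqrt2-o(r)$.
\end{IEEEproof}

\section{Conclusion}

The four upper bounds of~\cite{BEMP}, listed in
Table~\ref{tab:summary}, are instances of one inequality between the
number of dots and the area of a convex region containing their cells.
The proof of Theorem~\ref{thm:convex} applies to any lattice in any
dimension $d$: replacing the squares on the right of~\eqref{eq:eps} by
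$d$th powers and writing $m=u^{d+1}$ gives $(u^2-u)^{d+1}\leq V$.

We have not improved the coefficients in the table, and we have not
revisited the constructions of~\cite{BEMP} for the other three
distances; see Etzion~\cite{Etz} for further constructions. It would be
interesting to know whether the leading term can be attained when the
region is a Euclidean disc.

\begin{table}[t]
\renewcommand{\arraystretch}{1.5}
\caption{Coefficients in the upper bound of Theorem~\ref{thm:main}}
\label{tab:summary}
\[
\begin{array}{lccc}
\hline
 & c & \text{coefficient of }r & \text{coefficient of }r^{2/3}\\
\hline
\oDD(m,r) & 1/2 & 1/\sqrt2 & 3/2^{4/3}\\
\oDD^*(m,r) & 3/4 & \sqrt3/2 & 3^{4/3}/2^{5/3}\\
\DD(m,r) & \pi/4 & \sqrt\pi/2 & 3\pi^{1/3}/2^{5/3}\\
\DD^*(m,r) & \pi/(2\sqrt3) & \sqrt\pi/(\sqrt2\,3^{1/4})
 & 3^{5/6}\pi^{1/3}/2^{4/3}\\
\hline
\end{array}
\]
\end{table}

\end{document}
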